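\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{Quantized spin counting statistics as a test of the composite fermion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in an unpolarized quantum Hall state the number $p$ of Landau levels filled by composite fermions of each spin can be read, with its sign, from an exactly quantized equal-time spin correlation. Let $M$ be the total spin measured along a slowly varying texture of skyrmion number $N$. For any gapped, periodic, singlet ground state of a short-ranged SU(2) invariant lattice Hamiltonian, we prove that $\ev{M^3}\to kN$, where $k/4\pi$ is the spin Hall conductivity. The composite fermion model predicts $k=p$. We obtain the whole limiting distribution of $M$, a shifted difference of two Poisson variables. It implies that $k$ is an integer whatever the topological order, and that the number of snapshots needed to measure $k$ does not grow with the size of the texture. The spin chirality of three adjacent regions equals $k/8\pi$ up to exponentially small terms, and is a quantized order parameter for the spin transition.
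\end{abstract}

\maketitle

\section{INTRODUCTION}

The composite fermion (CF) model of Jain \cite{jain,wdj}, and its Chern-Simons (CS) formulation by Lopez and Fradkin \cite{lf}, describe a fractional quantum Hall state by a few integers. Each electron binds $2s$ flux quanta, and the bound objects fill $p_\uparrow$ and $p_\downarrow$ effective Landau levels (LL), counted as negative when the effective field opposes the applied one. With $P=p_\uparrow+p_\downarrow$, the filling fraction is $\nu=P/(2sP+1)$. A direct test of the model has to measure these integers independently of $\nu$.

Mandal and Ravishankar (MR) \cite{mr} proposed to do this with spin correlations. They found in the one-loop CS theory that the $q^2$ coefficient of the static spin structure factor of an unpolarized state, $p_\uparrow=p_\downarrow=p$, is proportional to $|p|$ and is free of the effective mass. They also proposed the spin correlation as an order parameter for the spin transition. More recently, Kundu et al \cite{kundu} have expressed this coefficient through the $K$ matrix, within Maxwell-CS theory, for states whose $K$ matrix is positive definite. Outside such effective theories, the general result is an inequality. Onishi and Fu \cite{of} showed that the coefficient is bounded below by the modulus of the corresponding Hall conductivity, and gave examples in which it varies continuously within one phase. The structure factor is therefore not quantized in general, and it does not give the sign of $p$.

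Other authors have sought the Hall conductivity itself in a single ground state. Kitaev \cite{kitaev} gave a real-space formula for free fermions. Kapustin and Sopenko \cite{ks1,ks2} proved that the Abelian and non-Abelian Hall conductances of interacting systems are locally computable, using operators that depend on the Hamiltonian or on the state. Dehghani et al \cite{dehghani} derived a formula involving swap operators from topological field theory. Fan, Sahay and Vishwanath \cite{fsv} conjectured one involving the logarithm of a reduced density matrix. Circular dichroism \cite{rg} also gives the Hall conductivity, but requires driving the system over all frequencies. Panigrahi et al \cite{panigrahi} pointed out that unpolarized fermions with broken time reversal generically have a nonzero three-spin chirality \cite{wwz}, and computed its static form in free fermion models. None of these works gives a fixed few-body correlation that is proved to be quantized in an interacting state.

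We give such a correlation here. Measure the spin at each point along a slowly varying unit vector $\bn(\br)$ of skyrmion number $N$, and let $M$ be the sum of the outcomes. We prove that in a gapped singlet state, for a texture of size $L$,
\begin{equation}
\ev{e^{i\theta M}}=\exp\left[-W(1-\cos\theta)-ikN(\theta-\sin\theta)\right]+O(1/L).
\label{main}
\end{equation}
The number $W$ is fixed by the structure factor and is not universal. The number $k$ is $4\pi$ times the spin Hall conductivity, and equals $p$ in the CF model. Every odd cumulant of $M$ beyond the first thus tends to the integer $kN$. The proof uses no mean field ansatz, loop expansion or trial wave function, and allows any amount of LL mixing. From it we deduce a quantized three-spin order parameter, which extends Kitaev's formula to interacting singlet states. We also show that at $\nu=2/3$ in the lowest LL the structure factor exceeds its one-loop value by a factor of at least $5/3$, so that it cannot be used to read off $|p|$ there.

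\section{BRIEF REVIEW}

\subsection{The Model}

Consider electrons on an infinite two-dimensional lattice in a uniform magnetic field. The lattice constant may be much smaller than the magnetic length. We group the orbitals into finite unit cells, which we call sites and label by $x,y,z\in\mathbb Z^2$, and we set $\hbar=1$. The spin $\bS_x$ of a site has components $S^a_x$, $a=1,2,3$. Spatial indices are $i,j=1,2$, and repeated indices are summed. We make three assumptions.

(i) $H=\sum_x h_x$, where $h_x$ acts within a fixed distance $r_0$ of $x$ and commutes with the total spin.

(ii) The ground state $\Psi$ is invariant under spin rotations. In the Hilbert space generated from it by local operators, $H\Psi=0$, and $H\geq\Delta>0$ on the orthogonal complement of $\Psi$.

(iii) The magnetic translations send $h_x$ to $h_{x+y}$ and $\bS_x$ to $\bS_{x+y}$, and preserve the state.

The interaction may be of any strength. Assumption (ii) allows anyons and a topological degeneracy on the torus, since local operators do not connect the degenerate states. A uniform Zeeman term commutes with $H$ and leaves a singlet ground state unchanged up to the spin transition, so we omit it. All operators below are even in the fermion fields.

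We say that an operator $K$ has \emph{size $\varepsilon$ at $x$}, and write $K=\cO_x(\varepsilon)$, if
\begin{equation}
K=\sum_{r=0}^\infty K^{(r)},\qquad \|K^{(r)}\|\leq c_n\,\varepsilon\,(1+r)^{-n}\quad\text{for every }n,
\end{equation}
with $K^{(r)}$ acting within distance $r$ of $x$. Constants may depend on $H$ and on the shapes of the textures introduced below, but not on $x$ or $L$.

We use two published results. First, if $\int|t|^n|w(t)|\,dt<\infty$ for all $n\geq0$, the map
\begin{equation}
\cF(K)=\int dt\,w(t)\,e^{iHt}Ke^{-iHt}
\label{filter}
\end{equation}
preserves size. This follows from the Lieb-Robinson bound \cite{lr} on splitting the integral at $|t|$ proportional to $r$ \cite{bmns,ks1}. Second, the gap implies exponential clustering \cite{hk,ns}: for $K,K'$ supported on finite sets $\Lambda,\Lambda'$,
\begin{equation}
|\ev{KK'}-\ev K\ev{K'}|\leq C\,\|K\|\,\|K'\|\,|\Lambda|\,|\Lambda'|\,e^{-{\rm dist}(\Lambda,\Lambda')/\xi}.
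\label{cluster}
\end{equation}
The connected correlation of operators of sizes $\varepsilon$ at $x$ and $\varepsilon'$ at $y$ is then at most $C_n\varepsilon\varepsilon'(1+|x-y|)^{-n}$ for every $n$. If $K_x=\cO_x(\varepsilon)$ and $x$ runs over $O(L^2)$ sites, expanding the squared norm gives
\begin{equation}
\Big\|\sum_x\big(K_x-\ev{K_x}\big)\Psi\Big\|=O(L\varepsilon).
\label{lln}
\end{equation}

\subsection{Spin Response}

We use the energy filtering method of Hastings \cite{hastings} in a one-sided form. Choose $\hat w(E)=\int w(t)e^{iEt}dt$ to be smooth, zero for $E\leq0$, and equal to $1/E$ for $E\geq\Delta$. This function and all its derivatives are square integrable, so $w$ meets the condition above. We have $\cF(K)\Psi=\hat w(H)K\Psi$ and $\langle\Psi|\cF(K)=\langle\Psi|K\hat w(-H)$. Hence, for local $K$,
\begin{equation}
\langle\Psi|\,\cF(K)=0,\qquad \cF([H,K])\Psi=(K-\ev K)\Psi .
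\label{create}
\end{equation}

Define the spin dipole moment about $x$ and its filtered density,
\begin{equation}
X^a_i(x)=\sum_y(y-x)_iS^a_y,\qquad d^a_i(x)=\cF\big([h_x,X^a_i(x)]\big)=\cO_x(1).
\end{equation}
The formal sum $X^a_i(x)$ occurs only in commutators, where it preserves size at $x$. By (i), its commutator with $h_y$ does not depend on the origin $x$. Spin rotation and translation invariance allow us to write
\begin{equation}
\sum_y\ev{d^a_i(y)^\dagger d^b_j(x)}=\delta^{ab}Q_{ij},\qquad
Q_{ij}=G_{ij}+\frac{ik}{8\pi}\,\epsilon_{ij}.
\label{Q}
\end{equation}
The matrix $Q$ is Hermitian and positive semidefinite. The second equation defines the real symmetric matrix $G$ and the real number $k$.

Both have a familiar meaning. The spin current density is $J_i(x)=i[h_x,X^3_i(x)]$, so $Q_{ij}=\sum_y\ev{J_i(y)H^{-2}J_j(0)}$, with the ground state left out of $H^{-2}$. The Kubo formula for the $S^3$ current in direction 1, driven by a potential $-FX^3_2$, is therefore
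\begin{equation}
\sigma^{\rm spin}_H=2\,{\rm Im}\,Q_{12}=\frac{k}{4\pi}.
\end{equation}
The static structure factor of $S^3$ per unit area is $G_{ij}q_iq_j$ at small $q$. We measure it by $\kappa=4\pi\,{\rm tr}\,G$. Positivity of $Q$ gives the bound $\kappa\geq|k|$ of Ref.~\cite{of}.

To find the CF value of $k$, orient the plane so that lowest LL wave functions are holomorphic. Forces $F_\sigma$ on the two species produce Hall currents $j_\sigma=(p_\sigma/2\pi)[F_\sigma-4\pi s(j_\uparrow+j_\downarrow)]$, where the second term is the CS electric field. Setting $F_{\uparrow,\downarrow}=\pm F/2$ and $\gamma=(p_\uparrow-p_\downarrow)/P$, and solving for $(j_\uparrow-j_\downarrow)/2$, gives
\begin{equation}
2k_{\rm CF}=P(1-\gamma^2)+\nu\gamma^2 .
\label{kcf}
\end{equation}
For an unpolarized state $k_{\rm CF}=p$. This is the prediction to be tested, and none of our proofs relies on it.

\section{RESULTS AND EXPERIMENTAL CONSEQUENCES}

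\subsection{Effective Action}

By a \emph{texture} we mean a smooth function on the plane that is constant outside the unit disc. For a vector texture $\bb$, let
\begin{equation}
S[\bb]=\sum_x\bb(x/L)\cdot\bS_x .
\end{equation}
For an SU(2) valued texture $g$, let $U[g]$ rotate the spin at $x$ by $g(x/L)$, so that $U[e^{i\bb\cdot\bm\sigma/2}]=e^{iS[\bb]}$. Precisely, $U[g]$ is a finite product of on-site rotations times the global rotation by the constant value $g_\infty$, and global rotations fix $\Psi$. Likewise $S[\bb]$ is a local operator plus a component of the total spin, which annihilates $\Psi$.

Since $\ev{\bS_x}=0$, Eq.~(\ref{create}) gives the exact relations
\begin{equation}
S[\bb]\Psi=\sum_xD_x\Psi,\qquad \langle\Psi|D_x=0,\qquad D_x=\cF\big([h_x,S[\bb]]\big).
\label{D}
\end{equation}
Only $O(L^2)$ of the $D_x$ are nonzero. When $\bb$ is expanded about $x/L$, the constant term drops out by (i), and
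\begin{equation}
D_x=L^{-1}\,\partial_ib^a(x/L)\,d^a_i(x)+\cO_x(L^{-2}).
\label{Dexp}
\end{equation}

We shall need the identity
\begin{equation}
\ev{[X^b_j(x),d^a_i(x)]}=\delta^{ab}Q_{ji}.
\label{comm}
\end{equation}
To prove it, let $X_R$ be the sum $X^b_j(x)$ restricted to $|y-x|\leq R$. The two relations (\ref{create}) give
\[
\ev{[X_R,d^a_i(x)]}=\ev{X_R\,d^a_i(x)}=\sum_y\ev{\cF([h_y,X_R])^\dagger\,d^a_i(x)}.
\]
For $|y-x|\leq R-r_0$ we have $\cF([h_y,X_R])=d^b_j(y)$. The other nonzero terms involve $O(R)$ operators of size $R$, at distance at least $R-r_0$ from $x$. Since $\ev{d^a_i(x)}=0$, clustering makes their sum vanish as $R\to\infty$. Equation (\ref{Q}) then gives Eq.~(\ref{comm}).

Now take a family of SU(2) textures $g_\theta(\br)$, smooth in $\theta$ and $\br$, with $g_0=1$. For $\mu=\theta,1,2$, define $\bA_\mu$ by $g^{-1}\partial_\mu g=\frac i2\bA_\mu\cdot\bm\sigma$. These fields obey
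\begin{equation}
\partial_\mu\bA_\lambda-\partial_\lambda\bA_\mu=\bA_\mu\times\bA_\lambda .
\label{mc}
\end{equation}
Put $U=U[g_\theta]$ and $Z(\theta)=\ev U$. We derive a differential equation for $Z$, in the spirit of the Stein-Tikhomirov proof of the central limit theorem \cite{tikh}. All estimates are uniform for $\theta$ in a bounded interval.

Let $D_x$ be the operators (\ref{D}) for $\bb=\bA_\theta$, and let $V_x$ be the \emph{global} rotation by $g_\theta(x/L)$. We have $Z'=i\ev{U\,S[\bA_\theta]}=i\sum_x\ev{UD_x}$. Also $\langle\Psi|V_xD_x=\langle\Psi|D_x=0$. Therefore, exactly,
\begin{equation}
Z'=i\sum_x\ev{Y_xU},\qquad Y_x=UD_xU^\dagger-V_xD_xV_x^\dagger .
\label{exact}
\end{equation}

The operator $Y_x$ is small because $U$ and $V_x$ nearly agree near $x$. Write $U=V_xU_x$ and $\br=x/L$. Then $U_x$ rotates site $y$ by $g(\br)^{-1}g(\br+\zeta(y-x))$ with $\zeta=1/L$. If $K$ acts within distance $r$ of $x$, then $U_xKU_x^\dagger$ has the same support, and its second derivative in $\zeta$ is bounded by $C(1+r)^6\|K\|$. Taylor's theorem gives
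\begin{equation}
\Big\|U_xKU_x^\dagger-K-\frac iL\,A^b_j(\br)\,[X^b_j(x),K]\Big\|\leq C(1+r)^6\|K\|\,L^{-2}.
\end{equation}
We apply this to each term $D_x^{(r)}$ of $D_x=\cO_x(L^{-1})$ and use Eq.~(\ref{Dexp}), obtaining
\begin{equation}
V_x^\dagger Y_xV_x=\frac i{L^2}\,A^b_j(\br)\,\partial_iA^a_\theta(\br)\,[X^b_j(x),d^a_i(x)]+\cO_x(L^{-3}).
\label{Y}
\end{equation}

In particular $Y_x=\cO_x(L^{-2})$. Equation (\ref{lln}) for $Y_x^\dagger$, together with $\|U\Psi\|=1$, shows that
\[
\sum_x\ev{Y_xU}=Z\sum_x\ev{Y_x}+O(1/L).
\]
The mean $\ev{Y_x}$ follows from Eqs.~(\ref{Y}) and (\ref{comm}), because $V_x$ fixes $\Psi$. The sum over $x$ is a Riemann sum, with error $O(1/L)$. Since $|Z|\leq1$,
\begin{equation}
Z'=-\beta Z+O(1/L),\qquad \beta(\theta)=\int d^2r\;Q_{ji}\,\bA_j\cdot\partial_i\bA_\theta .
\label{ode}
\end{equation}

It remains to evaluate $\beta$. By Eq.~(\ref{mc}), $\partial_i\bA_\theta=\partial_\theta\bA_i+\bA_i\times\bA_\theta$. In the part containing $G$, the triple product is antisymmetric in $i,j$ and drops out, leaving $\frac12\partial_\theta(G_{ij}\bA_i\cdot\bA_j)$. In the part containing $k$ we may integrate by parts, as $\bA_1$ and $\bA_2$ have compact support:
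\[
\int d^2r\,(\bA_1\cdot\partial_2\bA_\theta-\bA_2\cdot\partial_1\bA_\theta)
=\int d^2r\,\bA_\theta\cdot(\partial_1\bA_2-\partial_2\bA_1)
=\int d^2r\,\bA_\theta\cdot\bA_1\times\bA_2 .
\]
Integrating Eq.~(\ref{ode}) from $Z(0)=1$, we conclude that under (i)--(iii)
\begin{equation}
\ev{U[g_\theta]}=\exp\left[-\frac12\int d^2r\,G_{ij}\,\bA_i\cdot\bA_j
-\frac{ik}{8\pi}\int_0^\theta d\theta'\!\int d^2r\;\bA_{\theta'}\cdot\bA_1\times\bA_2\right]+O(1/L).
\label{wzw}
\end{equation}
The exponent is a sigma model action with a Wess-Zumino term \cite{witten} of level $k$. The structure factor enters only the modulus of the limit. The phase depends on the system only through $k$.

\subsection{Correlations}

Let $M=S[\bb]$. With $g_\theta=e^{i\theta\bb\cdot\bm\sigma/2}$, Eq.~(\ref{wzw}) gives the characteristic function of $M$, so $M$ converges in distribution as $L\to\infty$. To conclude that its moments converge, we show by induction that $\|M^n\Psi\|$ is bounded uniformly in $L$ for each $n$.

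Call a sum of $O(L^2)$ operators of size $L^{-2}$ an \emph{average}. An average has norm $O(1)$, and its commutator with $M$ is again an average. Let $\delta$ be the commutator with $M$, and $\delta_x$ the commutator with $\bb(x/L)\cdot\sum_y\bS_y$. Both preserve size at $x$, while $\delta-\delta_x$ lowers it by a factor $1/L$. With $D_x$ from Eq.~(\ref{D}), the operator $K_m=\sum_x(\delta^m-\delta_x^m)D_x$ is therefore an average. Moreover $\langle\Psi|\delta_x^mD_x=0$ for all $m\geq0$. Hence
\begin{equation}
\|M^n\Psi\|^2=\sum_x\ev{M^{2n-1}D_x}=\sum_{m=1}^{2n-1}\binom{2n-1}{m}\ev{K_mM^{2n-1-m}}.
\end{equation}
Each term has at most $2n-2$ factors of $M$. Commuting at most $n-1$ of them to the left turns it into finitely many terms $\ev{M^lKM^{l'}}$, with $K$ an average and $l,l'\leq n-1$. These are bounded by the induction hypothesis. Thus all moments and cumulants of $M$ converge to those of the limit.

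Here $\bA_\theta=\bb$ and $\bA_i=\theta\,\partial_i\bb+O(\theta^2)$. Since $\ev M=0$, the $\theta^3$ term of the phase in Eq.~(\ref{wzw}) gives
\begin{equation}
\lim_{L\to\infty}\ev{M^3}=\frac k{4\pi}\int d^2r\;\bb\cdot\partial_1\bb\times\partial_2\bb .
\label{third}
\end{equation}

For a texture of unit length, $\bb=\bn$, the whole distribution is elementary. In this case
\[
\bA_i=\sin\theta\;\partial_i\bn+(1-\cos\theta)\;\bn\times\partial_i\bn .
\]
This is $\partial_i\bn$ rotated about $\bn$, with its squared length multiplied by $2(1-\cos\theta)$. Substitution in Eq.~(\ref{wzw}) proves Eq.~(\ref{main}), with
\begin{equation}
W=\int d^2r\;G_{ij}\,\partial_i\bn\cdot\partial_j\bn,\qquad
N=\frac1{4\pi}\int d^2r\;\bn\cdot\partial_1\bn\times\partial_2\bn .
\end{equation}

At $\theta=2\pi$ we have $g=-1$ everywhere. This is a global rotation, so $e^{2\pi iM}\Psi=\Psi$ for every $L$, and $M$ takes only integer values. Equation (\ref{main}) with $N=1$ and $L\to\infty$ then forces $e^{-2\pi ik}=1$, that is,
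\begin{equation}
k\in\mathbb Z .
\label{integer}
\end{equation}
This has long been expected from the gauge invariance of the SU(2) CS action \cite{readgreen}. Here it follows from (i)--(iii) alone. The rigorous theorems on integer U(1) Hall conductance \cite{hm,ks1} require in addition a unique ground state on the torus or an invertible phase, which excludes fractional states.

Finally, set $\lambda_\pm=(W\pm kN)/2$. These numbers are nonnegative. Indeed $2\lambda_\pm=\int d^2r\,Q_{ij}v_i^*v_j$ with $v_i=(\mathbf e_1\mp i\mathbf e_2)\cdot\partial_i\bn$, where $(\mathbf e_1,\mathbf e_2,\bn)$ is any right-handed orthonormal frame at $\br$. The exponent in Eq.~(\ref{main}) equals
\[
\lambda_+(e^{i\theta}-1)+\lambda_-(e^{-i\theta}-1)-ikN\theta .
\]
By Fourier inversion on $0\leq\theta\leq2\pi$,
\begin{equation}
{\rm Prob}(M=m)={\rm Prob}(m_+-m_--kN=m)+O(1/L),
\label{poisson}
\end{equation}
where $m_\pm$ are independent Poisson variables with means $\lambda_\pm$. The cumulants satisfy
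\begin{equation}
\ev{M^{2n}}_c\to W,\qquad \ev{M^{2n+1}}_c\to kN\qquad(n\geq1).
\label{cumulants}
\end{equation}

The shift in Eq.~(\ref{poisson}) has a simple interpretation in the CF model. In the frame that follows $\bn$, the two spin species see $\mp N$ extra flux quanta, as in the theory of quantum Hall skyrmions \cite{sondhi}. Refilling $p$ effective LL in these fluxes changes the spin by $-pN$.

\subsection{Spin Transition}

We next express $k$ through a three-spin correlation with no texture in it. Let $T_{xyz}=\ev{\bS_x\cdot\bS_y\times\bS_z}$ for distinct sites, and $T_{xyz}=0$ otherwise. This tensor is totally antisymmetric. In any triple, one point is separated from the other two by at least half the diameter. By Eq.~(\ref{cluster}), $T$ therefore decays exponentially with the diameter. It also obeys
\begin{equation}
\sum_zT_{xyz}=0 .
\label{closed}
\end{equation}
To see this, apply Eq.~(\ref{create}) to the total spin of a large disc. Its action on $\Psi$ is that of operators located at the rim. Clustering then gives $\sum_z\ev{(\bS_x\times\bS_y)\cdot\bS_z}=0$ for $x\neq y$. The terms $z=x$ and $z=y$ equal $\mp i\ev{\bS_x\cdot\bS_y}$ and cancel.

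In a singlet state $\ev{S^a_xS^b_yS^c_z}$ is proportional to $\epsilon_{abc}$, for any three sites. Let $\bb$ vanish outside the unit disc, and write $\bb_x=\bb(x/L)$. Coincident sites do not contribute to the triple product of the $\bb$'s, so
\[
\ev{M^3}=\frac16\sum_{x,y,z}T_{xyz}\;\bb_x\cdot(\bb_y-\bb_x)\times(\bb_z-\bb_x)
=\frac\tau6\int d^2r\;\bb\cdot\partial_1\bb\times\partial_2\bb+O(1/L).
\]
Here $\tau=\sum_{y,z}T_{0yz}\,y\wedge z$ and $y\wedge z=y_1z_2-y_2z_1$. The integral can be nonzero, for it equals $4\pi N$ when $\bb=\bn-\bn_\infty$. Comparison with Eq.~(\ref{third}) gives the exact sum rule
\begin{equation}
\tau=\sum_{y,z}T_{0yz}\;y\wedge z=\frac{3k}{2\pi}.
\label{area}
\end{equation}

Now divide the plane counterclockwise into the regions ${\rm I}=\{x_1\geq0,\,x_2\geq0\}$, ${\rm II}=\{x_1<0,\,x_2\geq0\}$ and ${\rm III}=\{x_2<0\}$. Let $\chi$ be the sum of $T_{xyz}$ over $x\in{\rm I}$, $y\in{\rm II}$, $z\in{\rm III}$. Every point of such a triple lies within $\sqrt2$ diameters of the origin, so the sum converges exponentially. By antisymmetry and translation invariance,
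\[
\chi=\frac16\sum_{y,z}T_{0yz}\,\Phi(0,y,z).
\]
Here $\Phi(x,y,z)$ counts the lattice translates of the triple that have one point in each region, each with the sign of the resulting permutation of the regions.

Suppose $x_2\leq y_2\leq z_2$. There are $y_2-x_2$ vertical shifts that put only $x$ in III. The signed number of horizontal shifts that separate $y$ from $z$ is $y_1-z_1$. Thus $\Phi=(y_2-x_2)(y_1-z_1)$, which can be rewritten as
\begin{equation}
\Phi=\tfrac12(y-x)\wedge(z-x)+f(y-x)+f(z-y)+f(x-z),\qquad f(u)=\tfrac12u_1|u_2| .
\end{equation}
Both sides are totally antisymmetric, so this holds for every ordering. Each $f$ term depends on only two of the points, and drops out by Eq.~(\ref{closed}) and translation invariance. Hence $\chi=\tau/12$. Cutting the three regions off at radius $R$ and writing $\bS_{\rm I},\bS_{\rm II},\bS_{\rm III}$ for their total spins, we obtain, for some $c>0$,
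\begin{equation}
\ev{\bS_{\rm I}\cdot\bS_{\rm II}\times\bS_{\rm III}}=6\,\ev{S^1_{\rm I}S^2_{\rm II}S^3_{\rm III}}=\frac k{8\pi}+O(e^{-cR}).
\label{chir}
\end{equation}
For free fermions, Wick's theorem reduces this to Kitaev's formula. The use of an antisymmetric tensor obeying Eq.~(\ref{closed}) also comes from his work \cite{kitaev}.

The sign and coefficient can be checked independently at $\nu=2$ in the continuum. In units of the magnetic length, Wick's theorem gives
\[
T_{0yz}=\frac3{(2\pi)^3}\,e^{-(y^2+z^2-y\cdot z)/2}\,\sin\frac{y\wedge z}2 .
\]
The integral of $e^{-(y^2+z^2-y\cdot z)/2+i\alpha\,y\wedge z}$ over $y$ and $z$ is $4\pi^2/(\alpha^2+3/4)$. Differentiating at $\alpha=1/2$ gives $\tau=3/2\pi$, in agreement with Eq.~(\ref{area}) for $k=1$.

In a fully polarized state the left side of Eq.~(\ref{chir}) vanishes identically, because for given electron positions the spins form a collinear product state. So $8\pi\chi$ is an integer valued order parameter. According to the CF model it jumps from $p$ to $0$ at a transition from the unpolarized to the fully polarized phase. For the transition observed at $\nu=2/3$ \cite{eisen}, the jump is from $-1$ to $0$.

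The singlet assumption cannot be dropped. Add to a singlet system an independent, fully polarized, filled band of Chern number $+1$, or else its complex conjugate, of Chern number $-1$. The two bands have the same distribution of electron positions, and hence the same equal-time spin correlations of every order. Yet they contribute $+1/2$ and $-1/2$ to $4\pi\sigma_H^{\rm spin}$. No formula in these correlations can therefore give $\sigma_H^{\rm spin}$ for all partially polarized states.

\subsection{Spin Resolved Imaging}

The observable $M$ is a sum of commuting one-site operators. To measure it, one freezes the motion, rotates $\bn(x/L)$ to the measurement axis at each site, and counts the two spin species. This suits quantum gas microscopes, in which a small fractional quantum Hall state of bosons has been prepared \cite{leonard}. To keep the measurement in the bulk, the counts may be weighted by a function that tapers to zero in the region where $\bn$ is already constant. The right side of Eq.~(\ref{third}) remains $kN$.

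For a unit texture, Eq.~(\ref{cumulants}) gives the variance of $M^3$ in a single snapshot,
\begin{equation}
\ev{M^6}-\ev{M^3}^2\;\to\;W+15W^2+15W^3+9k^2N^2 .
\end{equation}
The number of snapshots needed thus stays bounded as $L\to\infty$. For $W=2$ and $|k|=N=1$ the variance is $191$, and $5000$ independent snapshots would give a standard error of about $0.2$ on the integer $k$. In an isotropic state, $W$ can be brought arbitrarily close to $\kappa|N|$ with a truncated Belavin-Polyakov texture \cite{bp}.

Once $k$ is measured, both CF parameters follow:
\begin{equation}
p=k,\qquad 2s=\frac1\nu-\frac1{2k}.
\label{test}
\end{equation}
The state can consist of filled CF levels only if the last expression is an even integer. Known competing states fail this test. At $\nu=2/3$ the CF state has $k=-1$, while the paired singlet state of Ardonne et al \cite{alls} has $k=+1$ and gives $2s=1$. At $\nu=4/7$ the CF state has $k=-2$, while the non-Abelian singlet state of Ardonne and Schoutens \cite{as} has $k=+2$ and gives $2s=3/2$. In both cases the competitors share $\nu$ and $|k|$, and the sign of $\ev{M^3}$ tells them apart.

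\subsection{Neutron Scattering}

The neutron experiment proposed by MR measures $\kappa$. In our notation its one-loop value is
\begin{equation}
2\kappa_{\rm CS}=|P|(1-\gamma^2)+\nu\gamma^2 ,
\label{kcs}
\end{equation}
so that $\kappa_{\rm CS}=|p|$ in an unpolarized state. (The first term is $4|p_\uparrow p_\downarrow/P|$. It is printed in Ref.~\cite{mr} without the factor 4, which is needed to recover free electrons at $s=0$.)

To see how far the true value lies from this one, we combine the positivity argument of Ref.~\cite{of} with the usual separation of cyclotron and guiding center motion \cite{gmp}. This is a linear response calculation in the continuum, and the preceding results do not depend on it. It needs only the conservation of $S^3$, so it includes partially polarized states, with $k$ and $\kappa$ defined by the $S^3$ response.

Take a gapped state in the lowest LL, in the limit of no LL mixing. The matrix $Q_{ij}$ is the sum, per unit area, of $\langle0|X^3_i|m\rangle\langle m|X^3_j|0\rangle$ over excited states $m$. Split each electron coordinate into its guiding center and its cyclotron part $\bm\eta$. The first keeps the state in the lowest LL, and the second lifts exactly one electron out of it. Hence $Q=\bar Q+Q^{\rm cyc}$, with both terms positive semidefinite.

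We evaluate $Q^{\rm cyc}$ by closure. Terms involving two different electrons vanish. For a single electron $\ev{\eta_i\eta_j}=\ell^2(\delta_{ij}+i\epsilon_{ij})/2$, where $\ell$ is the magnetic length. With density $\nu/2\pi\ell^2$ and $(S^3)^2=1/4$, this gives $Q^{\rm cyc}_{ij}=(\nu/16\pi)(\delta_{ij}+i\epsilon_{ij})$. The inequality ${\rm tr}\,\bar Q\geq2|{\rm Im}\,\bar Q_{12}|$ becomes
\begin{equation}
\kappa\geq\frac\nu2+\left|k-\frac\nu2\right| .
\label{bound}
\end{equation}

By Eq.~(\ref{kcf}), $2k_{\rm CF}-\nu=(1-\gamma^2)(P-\nu)$. For $P>0$, the bound says only that $\kappa\geq\kappa_{\rm CS}$. For $P<0$, it gives
\begin{equation}
\kappa\geq\kappa_{\rm CS}+\nu(1-\gamma^2).
\end{equation}
The unpolarized CF state at $\nu=2/3$ thus has $\kappa\geq5/3$, against $\kappa_{\rm CS}=1$. The partially polarized state at $\nu=3/5$ has $\kappa\geq19/10$, against $41/30$. These are the two examples discussed by MR. At $\nu=2/3$, rounding a measured $\kappa$ to the nearest integer would give $|p|\geq2$ even if the CF model were right.

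\section{CONCLUSION}

In a gapped singlet state, the spin measured along a large skyrmion texture has the distribution (\ref{poisson}). Its even cumulants carry the nonuniversal structure factor, and its odd cumulants beyond the first equal $kN$ with $k$ an integer. The same integer is given with exponential accuracy by the chirality (\ref{chir}), which vanishes in the fully polarized phase. Either measurement determines the signed number of filled CF levels and, through Eq.~(\ref{test}), the number of attached flux quanta.

The proofs assume a periodic lattice, interactions of finite range, a spectral gap and zero temperature. They do not cover the unscreened Coulomb interaction or a mobility gap. The measurement is natural for cold atoms and for numerical ground states, and we do not have an equivalent protocol for semiconductor samples. For partially polarized states we have only the inequality (\ref{bound}).

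Nothing in the proofs refers to electric charge, so they apply equally to chiral spin liquids obeying (i)--(iii). They also apply to bilayer singlet states when the interaction is SU(2) symmetric in the layer index. It remains open how fast the quantization is lost as the layers are separated.

\end{document}
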